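# Decomposition Groups at Infinite Sets of Completely Split Primes

Claude

*Autonomous unpublished manuscript*

Fix a prime number $p$ and a number field $k$ with maximal $p$-extension $k(p)$. For a set $T$ of primes of $k$ we write $k^T$ for the largest subextension of $k(p)|k$ in which $T$ splits completely. For finite $T$, the group $G(k(p)|k^T)$ is the free pro-$p$-product of decomposition groups, one for each prime of $k^T$ above $T$, see [5] (10.5.8). Profinite analogues are due to Fried, Haran and Völklein [2] and to Pop [6].

Wingberg [9] considers infinite sets $T$. He calls $T$ *saturated* if no prime outside $T$ splits completely in $k^T$, and *stably saturated* if this remains true over every finite Galois extension of $k$ inside $k^T$. He calls $T$ *strongly saturated* if the completion of $k^T$ at every $\mathfrak p\notin T$ is the maximal $p$-extension $k_\mathfrak p(p)$ of $k_\mathfrak p$. With $\mathcal P$ the set of all primes and $S_p$ the set of primes above $p$, his two main theorems assert the following.

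**(W1)** If $p$ is odd, $k$ is a CM-field containing $\mu_p$, and $T$ is the set of primes inert over the maximal totally real subfield $k^+$, then $T\cup S_p$ is strongly saturated.

**(W2)** If $T\ne\mathcal P$ is stably saturated, then $G(k(p)|k^T)$ is the free pro-$p$-product of the decomposition groups above $T$, corestricted by the inertia groups in the sense of [3].

**Both assertions are false, so neither can be proved as stated.** We give short disproofs, and then direct proofs of corrected statements. We know of no earlier correction.

**Theorem 1:** *In the situation of* (W1) *put $T_0=T\cup S_p$.*

(i) *The extension $k^T|k$ is abelian. For $\mathfrak p\notin T_0$, the completion of $k^{T_0}$ at $\mathfrak p$ is the maximal abelian $p$-extension of $k_\mathfrak p$.*

(ii) *The set $T_0$ is stably saturated, but it is never strongly saturated.*

(iii) *For $L=k^T$ and for $L=k^{T_0}$, the maximal unramified $p$-extension of $L$ has a free pro-$p$ Galois group.*

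Assertion (iii) is stated in [9], where it is derived from (W1), so it needs a new proof.

**Theorem 2:** *For every infinite set $T$, the corestricted free product in* (W2) *has uncountably many characters of order $p$, while $G(k(p)|k^T)$ has only countably many. Hence the two groups are not isomorphic.*

By theorem 1(ii), the set $T_0$ is a counterexample to (W2) and to the corollary stated in [9].

What survives of (W2) is the following approximate universal property. A *local datum* is a family of homomorphisms from the decomposition groups above $T$ to a finite $p$-group, varying continuously over each prime of $T$, see (2.1).

**Theorem 3:** *Let $T\ne\mathcal P$ be stably saturated, and let $f$ be a local datum with values in a finite $p$-group $H$, unramified over almost all primes of $T$. For every finite set $R\subseteq T$ there is a homomorphism $G(k(p)|k^T)\to H$ which agrees with $f$ on the decomposition groups above $R$ and on the inertia groups above all of $T$.*

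The same argument supplies the infinite examples sought in [9], and reproves the classical theorem for finite $T$.

**Theorem 4:** *For every $k$ and $p$ there is an infinite strongly saturated set $T\neq\mathcal P$ such that $G(k(p)|k^T)$ is the ordinary free pro-$p$-product of the decomposition groups above $T$.*

The arithmetic input is class field theory and Čebotarev's theorem. No Poitou–Tate sequence, spectral sequence or cohomology of free products is needed. Lifting through central extensions and then twisting by a character is the method of Scholz and Reichardt, see [7] chap. 2. Its use for theorem 1(iii) follows Uchida [8]. The idea of choosing primes which split in larger and larger fields also appears in the work of Hajir, Maire and Ramakrishna [4].

# 1 Saturated sets and inert primes

As in [9], we omit from $\mathcal P$ the complex primes, and also the real primes if $p$ is odd. All homomorphisms are continuous, and $\delta$ denotes Dirichlet density. The set of primes of $K$ above $T$ is denoted by $T(K)$.

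Put $G=G(k(p)|k)$, and $G(L)=G(k(p)|L)$ for $k\subseteq L\subseteq k(p)$. For each $\mathfrak p$ fix a prolongation to $k(p)$, with decomposition group $G_\mathfrak p\cong G(k_\mathfrak p(p)|k_\mathfrak p)$ and inertia group $I_\mathfrak p$. The group $G_\mathfrak p$ is finitely generated. The quotient $G_\mathfrak p/I_\mathfrak p$ is $\mathbb Z_p$ for finite $\mathfrak p$ and trivial for real $\mathfrak p$.

If $L|k$ is Galois, a *layer* of $L$ is a finite Galois extension of $k$ inside $L$. We use two standard facts.

**Extension.** A homomorphism from $G(L)$ to a finite group extends to $G(K)$ for some layer $K$ of $L$. Indeed, choose an open normal subgroup $V$ of $G$ such that $V\cap G(L)$ lies in the kernel, and extend trivially on $V$ to $G(L)V$.

**Lifting.** Let $K$ be a layer of $k(p)$, let $Z$ be a central subgroup of order $p$ of a finite $p$-group $H$, and let $\rho:G(K)\to H/Z$ be a homomorphism. It lifts to $H$ if and only if its obstruction class $\omega\in H^2(K,Z)$ vanishes. Two lifts differ by a character with values in $Z$. The same holds locally. Moreover:

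(B1) Almost all local components $\omega_v\in H^2(K_v,Z)$ vanish, and $\omega=0$ if all of them do.

(B2) The class $\omega_v$ vanishes over every finite extension of $K_v$ of degree divisible by $p$.

These are the usual properties of Brauer groups ([5], chap. VII and VIII), applied after adjoining $\mu_p$, which is an extension of degree prime to $p$.

We also need the Grunwald–Wang theorem with restricted ramification (cf. [5], chap. IX §2), and we include its short proof. Galois characters and idele class characters are identified by reciprocity.

**Lemma 1.1** *Let $K$ be a number field and let $n$ be a power of $p$, with $n=2$ if $p=2$. Let $\Sigma$ be a finite set of primes of $K$ and $S$ a set of density $1$. Any characters $\chi_v:K_v^\times\to\mathbb Z/n$, $v\in\Sigma$, are the components of a global character with values in $\mathbb Z/n$ which is unramified outside $\Sigma\cup S$.*

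**Proof:** Adding primes with $\chi_v=0$, we may assume that $\Sigma$ contains the archimedean primes and that the idele class group is $J/E$. Here
$$J=\prod_{v\in\Sigma}K_v^\times\times\prod_{v\notin\Sigma}\mathcal O_v^\times,$$
and $E$ is the group of $\Sigma$-units.

An element $a\in E\setminus E^n$ is not an $n$-th power in $K$. It is not one in $K(\mu_n)$ either, because $H^1(G(K(\mu_n)|K),\mu_n)=0$ for our values of $n$. By Čebotarev's theorem, some $v\in S\setminus\Sigma$ splits completely in $K(\mu_n)$ but not in $K(\mu_n,\sqrt[n]a)$. Then $a\notin K_v^{\times n}$.

As $E/E^n$ is finite, there is therefore a finite set $V\subseteq S\setminus\Sigma$ such that
$$E/E^n\hookrightarrow\prod_{v\in V}\mathcal O_v^\times/\mathcal O_v^{\times n}.$$
Since $\mathbb Z/n$ is injective over itself, the character $-\sum_{v\in\Sigma}\chi_v$ of $E/E^n$ extends to the right hand side. This extension and the $\chi_v$, with zero on the remaining factors, define a character of $J$ which is trivial on $E$. □

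The next lemma is contained in [9] §1.

**Lemma 1.2** *Let $T$ be a set of primes of $k$.*

(i) *We have $K^{T(K)}=k^T$ for every layer $K$ of $k^T$.*

(ii) *$T$ is stably saturated if and only if*

$(*)$ *every finite prime in $\mathcal P\setminus T$ has infinite local degree in $k^T$, and every real prime in $\mathcal P\setminus T$ becomes complex in $k^T$.*

(iii) *If $T\ne\mathcal P$ is stably saturated, then $\delta(T)=0$.*

**Proof:** (i) The field $K^{T(K)}$ contains $k^T$. It is Galois over $k$, because $T(K)$ is Galois invariant, and so it is a $p$-extension of $k$ split at $T$.

(ii) By (i), condition $(*)$ is sufficient. Conversely, let $T$ be stably saturated. A real prime outside $T$ does not split, so it becomes complex. Suppose that a finite prime $\mathfrak p\notin T$ has finite decomposition groups in $G(k^T|k)$. They meet $G(k^T|K)$ trivially for a suitable layer $K$, and then $T(K)$ is not saturated, a contradiction.

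(iii) If $T$ contained all finite primes, then $k^T=k$, and saturation would give $T=\mathcal P$. So $k^T|k$ is infinite by $(*)$. Now apply Čebotarev's theorem to its layers. □

The following elementary observation is what refutes (W1). It is familiar from the generalized dihedral structure of ring class fields, cf. [1] §9.

**Lemma 1.3** *Let $k|k^+$ be a quadratic extension and $M|k^+$ a Galois extension containing $k$. Assume that almost all primes of $k$ which are inert over $k^+$ split completely in $M|k$. Then every element of $G(M|k^+)\setminus G(M|k)$ has order $2$, and $G(M|k)$ is abelian.*

**Proof:** We may assume that $M|k^+$ is finite. An element $\gamma\notin G(M|k)$ is the Frobenius element of infinitely many primes of $M$ unramified over $k^+$. The primes of $k$ below them are inert over $k^+$, and their Frobenius element over $k$ is $\gamma^2$. Hence $\gamma^2=1$.

For $h\in G(M|k)$ we also get $(\gamma h)^2=1$, that is, $\gamma h\gamma^{-1}=h^{-1}$. So inversion is an automorphism of $G(M|k)$, and this group is abelian. □

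**Proposition 1.4** *Let $p$ be odd and let $L|k$ be a Galois $p$-extension ramified at a set of primes of density $1$. Then the Galois group of the maximal unramified $p$-extension of $L$ is a free pro-$p$-group.*

**Proof:** A pro-$p$-group is free if its $H^2$ with coefficients in $\mathbb Z/p$ vanishes. So it suffices to show, for $H$ and $Z$ as above, that every unramified homomorphism $G(L)\to H/Z$ has an unramified lift.

Extend the homomorphism to $\rho:G(K)\to H/Z$ for a layer $K$ of $L$. Only finitely many primes ramify in $\rho$. The elements of the inertia groups above them on which $\rho$ is non-trivial form a compact set disjoint from $G(L)$. After enlarging $K$, we may therefore assume that $\rho$ is unramified.

Then $\rho$ has an unramified lift at every prime, and by (B1) it has a global lift $h$. Let $S$ be the set of primes $\mathfrak p\nmid p$ of $k$ which are unramified in $K$ and ramified in $L$. The set $S(K)$ has density $1$. At each of the finitely many primes where $h$ ramifies, it differs from an unramified local lift by a character. Twisting $h$ by a character from (1.1), we may assume that $h$ is unramified outside $S(K)$.

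Let $I\subseteq G(K)$ be an inertia group above $S$. It is procyclic, and $h(I)\subseteq Z$. As $L|K$ is ramified there, $I\cap G(L)\subseteq I^p$, so $h$ is trivial on $I\cap G(L)$. Thus $h|_{G(L)}$ is unramified. □

**Proof of theorem 1:** Let $\sigma$ generate $G(k|k^+)$. The primes of $T$ have degree at least $2$ over $\mathbb Q$, so $\delta(T_0)=0$. Since $k=k^+(\mu_p)$, every $\mathfrak p\notin T_0$ is split over $k^+$.

(i) The set $T$ is $\sigma$-invariant, so $k^T|k^+$ is Galois. By (1.3), $k^T|k$ is abelian, and hence so is $k^{T_0}|k$.

Let $\mathfrak p\notin T_0$ and let $\alpha:k_\mathfrak p^\times\to\mathbb Z/p^m$ be a character. By (1.1) there is a global character $\chi$ with $\chi_\mathfrak p=\alpha$ which is trivial at $\sigma\mathfrak p$ and at $S_p$, and unramified at $T$. Put
$$\psi=\chi-\chi\circ\sigma .$$
Then $\psi_\mathfrak p=\alpha$, and $\psi$ is trivial at $S_p$. For $\mathfrak q\in T$ the character $\chi_\mathfrak q$ factors through the valuation, which $\sigma$ preserves, so $\psi_\mathfrak q=0$. Therefore the field cut out by $\psi$ lies in $k^{T_0}$, and its completion at $\mathfrak p$ is the field cut out by $\alpha$.

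(ii) By (i), condition $(*)$ holds for $T_0$. Let $\mathfrak p\notin T_0$, let $\pi$ be a uniformizer of $k_\mathfrak p$, and let $n$ be a power of $p$ with $\mu_n\not\subseteq k_\mathfrak p$. Since $\mu_p\subseteq k_\mathfrak p$, the field $k_\mathfrak p(\mu_n,\sqrt[n]\pi)$ lies in $k_\mathfrak p(p)$. Its totally ramified subextension $k_\mathfrak p(\sqrt[n]\pi)$ does not contain $\mu_n$, so it is not normal. Hence $k_\mathfrak p(p)|k_\mathfrak p$ is not abelian, and strong saturation fails at every $\mathfrak p\notin T_0$.

(iii) By (i), the completion of $k^{T_0}$ at each $\mathfrak p\notin T_0$ contains $\sqrt[p]\pi$. So (1.4) applies to both fields. □

**Remark 1:** The proof of [9] (2.4) uses the vanishing of higher cohomology of $G(K^{S_p}_{S_0\cup S_p}|k)$, in the notation of that proof. The theorem quoted there gives this vanishing only when $K|k$ is unramified at the set $V$, but the final step needs fields $K$ which ramify at $V$.

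The bound $cd_p\,G(k^T|k)\le2$ of [9] (2.6) also fails. By theorem 1(i), the inertia groups of $k^{T_0}|k$ outside $T_0$ are finite and non-trivial, so $G(k^{T_0}|k)$ has infinite cohomological dimension.

# 2 The Galois group of $k(p)$ over $k^T$

Let $T$ be a set of primes of $k$, and put $N=G(k^T)$ and $\Gamma=G/N$. For $\mathfrak p\in T$ we have $G_\mathfrak p\subseteq N$, and $\Gamma$ permutes the primes of $k^T$ above $\mathfrak p$ simply transitively. Choose continuous sections $s_\mathfrak p:\Gamma\to G$ and put
$$\iota_{\mathfrak p,x}:G_\mathfrak p\longrightarrow N,\qquad d\longmapsto s_\mathfrak p(x)\,d\,s_\mathfrak p(x)^{-1}\qquad(\mathfrak p\in T,\ x\in\Gamma).$$
The images are decomposition groups, one for each prime of $k^T$ above $T$. Their $N$-conjugates are all the $G$-conjugates of the groups $G_\mathfrak p$, and these generate $N$. By the Frattini argument, the images themselves generate $N$.

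**Definition 2.1** *A* **local datum** *with values in a finite $p$-group $H$ is a family $f=(f_\mathfrak p)_{\mathfrak p\in T}$ of locally constant maps*
$$f_\mathfrak p:\Gamma\longrightarrow\mathrm{Hom}(G_\mathfrak p,H).$$
*We say that $f_\mathfrak p$* **kills** *a subgroup of $G_\mathfrak p$ if every $f_\mathfrak p(x)$ is trivial on it, and that $f_\mathfrak p$ is* **unramified** *if it kills $I_\mathfrak p$.*

A homomorphism $g:N\to H$ defines a local datum by $g_\mathfrak p(x)=g\circ\iota_{\mathfrak p,x}$, and it is determined by this datum.

We recall the corestricted product $F$ of (W2) from [3], definitions 1.2 and 2.1. The decomposition groups form a bundle over the space of primes of $k^T$ above $T$, compactified by one point with trivial fibre. This bundle carries the final topology with respect to the individual fibres and the compact subbundle of inertia groups. Homomorphisms $F\to H$ correspond bijectively to continuous maps from the bundle to $H$ which are homomorphisms on the fibres. In particular, every family of unramified characters of the fibres defines a character of $F$.

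**Proof of theorem 2:** For each finite prime $\mathfrak p\in T$ choose a surjection $\nu_\mathfrak p:G_\mathfrak p/I_\mathfrak p\to\mathbb Z/p$. For a set $A$ of finite primes of $T$ put
$$f^A_\mathfrak p(x)=\begin{cases}\nu_\mathfrak p,&\mathfrak p\in A,\\ 0,&\mathfrak p\notin A.\end{cases}$$
These unramified local data give uncountably many distinct characters of $F$.

On the other hand, every character $N\to\mathbb Z/p$ extends to $G(K)$ for some layer $K$ of $k^T$. There are countably many layers, and each has countably many cyclic extensions of degree $p$. So $N$ has only countably many such characters. □

**Remark 2:** The error in [9] lies in the proof of (2.5), where an injective map on a restricted product is taken to remain injective on its compactification. The data $f^A$ already occur in the term $K=k$ of the formula for $H^1$ used in [9] (2.5)(ii) and (2.7). So the counterexample also applies if $F$ is understood through that formula.

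For the set $T_0$, even a datum supported over a single prime of $k$ need not extend to $N$.

**Proposition 2.2** *In the situation of theorem 1, let $\mathfrak q\in T\setminus S_p$. A character of $G(k^{T_0})$ which is unramified above $\mathfrak q$ and trivial on the decomposition groups above $T_0\setminus\{\mathfrak q\}$ is trivial.*

**Proof:** Let $M$ be the maximal $p$-extension of $k$ which is unramified at $\mathfrak q$ and split at $T_0\setminus\{\mathfrak q\}$. The character is trivial on $G(M)$. The extension $M|k^+$ is Galois and unramified at $\mathfrak q\cap k^+$. A Frobenius element at this prime lies outside $G(M|k)$, so it has order $2$ by (1.3). Thus $\mathfrak q$ splits completely in $M|k$, and $M=k^{T_0}$. □

We turn to the positive results, both of which come from one induction.

**Proposition 2.3** *Let $T$ satisfy $(*)$. Put either $U_\mathfrak p=I_\mathfrak p$ for all $\mathfrak p\in T$, or $U_\mathfrak p=G_\mathfrak p$ for all $\mathfrak p\in T$. Assume the following.*

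(a) *Every open normal subgroup of $G$ contains $U_\mathfrak p$ for almost all $\mathfrak p\in T$.*

(b) *If $K$ is a layer of $k^T$ and $R\subseteq T$ is finite, then any local characters with values in $\mathbb Z/p$ at the primes of $R(K)$ come from a character of $G(K)$ which is trivial on all conjugates of $U_\mathfrak p$ for $\mathfrak p\in T\setminus R$.*

*Then for every local datum $f$ with values in a finite $p$-group $H$ and every finite set $R\subseteq T$, there is a homomorphism $g:N\to H$ such that $g_\mathfrak p=f_\mathfrak p$ for $\mathfrak p\in R$ and $g_\mathfrak p$ kills $U_\mathfrak p$ for $\mathfrak p\in T\setminus R$.*

**Proof:** We use induction on $\#H$, the case $H=1$ being trivial. Let $Z\subseteq H$ be central of order $p$, and let $\bar g:N\to H/Z$ be a solution for $R$ and $f$ modulo $Z$.

For $\mathfrak p\in T\setminus R$, the group $G_\mathfrak p/U_\mathfrak p$ is $\mathbb Z_p$ or trivial. So each of the finitely many homomorphisms $G_\mathfrak p/U_\mathfrak p\to H/Z$ lifts to $H$, and we fix one lift for each. The assertion does not involve $f_\mathfrak p$ for these $\mathfrak p$, so we may redefine $f_\mathfrak p(x)$ to be the chosen lift of $\bar g_\mathfrak p(x)$. Now $f_\mathfrak p$ lifts $\bar g_\mathfrak p$ for all $\mathfrak p\in T$, and it kills $U_\mathfrak p$ for $\mathfrak p\notin R$.

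*Lifting $\bar g$.* Extend $\bar g$ to $G(K)$ for a layer $K$ of $k^T$, and let $\omega$ be the obstruction class. Each $v\in T(K)$ has a decomposition group of the form $\iota_{\mathfrak p,x}(G_\mathfrak p)\subseteq N$, on which $f_\mathfrak p(x)$ provides a lift. Hence $\omega_v=0$ for $v\in T(K)$.

By $(*)$, there is a layer $K'\supseteq K$ of $k^T$ such that $K'|K$ has local degree divisible by $p$ at each of the finitely many $v$ with $\omega_v\ne0$. By (B2) and (B1), $\omega$ vanishes over $K'$. Thus $\bar g$ has a lift $h:N\to H$.

*Correcting the lift.* Since $Z$ is central, the pointwise quotients
$$c_\mathfrak p(x)=f_\mathfrak p(x)\,h_\mathfrak p(x)^{-1}$$
form a local datum with values in $Z$. By (a), there is a finite set $R'$ with $R\subseteq R'\subseteq T$ such that $h_\mathfrak p$ kills $U_\mathfrak p$ for $\mathfrak p\notin R'$.

Choose a layer $E$ of $k^T$ such that the locally constant maps $c_\mathfrak p$, $\mathfrak p\in R'$, factor through $G(E|k)$. The primes of $E$ above $\mathfrak p$ correspond bijectively to the elements of $G(E|k)$. So (b) gives a character $\chi:G(E)\to Z$ which is trivial on all conjugates of $U_\mathfrak p$ for $\mathfrak p\in T\setminus R'$ and satisfies
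$$\chi\circ\iota_{\mathfrak p,x}=c_\mathfrak p(x)$$
for $\mathfrak p\in R'$ and for $x$ in a set of representatives of $G(E|k)$ in $\Gamma$.

If $x$ and $x'$ have the same image in $G(E|k)$, then $\iota_{\mathfrak p,x}$ and $\iota_{\mathfrak p,x'}$ are conjugate under $G(E)$. Hence the displayed equality holds for all $x\in\Gamma$.

Put $g=\chi|_N\cdot h$. Then $g_\mathfrak p=f_\mathfrak p$ for $\mathfrak p\in R'$, and $g_\mathfrak p$ kills $U_\mathfrak p$ for $\mathfrak p\notin R'$. Since $f_\mathfrak p$ kills $U_\mathfrak p$ for $\mathfrak p\in R'\setminus R$, the homomorphism $g$ is as required. □

**Proof of theorem 3:** Enlarge $R$ so that $f$ is unramified outside $R$, and take $U_\mathfrak p=I_\mathfrak p$ in (2.3). Condition $(*)$ holds by (1.2), and (a) holds because a finite extension ramifies at only finitely many primes. By (1.2)(iii), the set $T(K)$ has density $0$ for every layer $K$. So (b) follows from (1.1), with $S$ the complement of $T(K)$.

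The resulting homomorphism agrees with $f$ above $R$. Above $T\setminus R$ both are trivial on the inertia groups. □

The proof of theorem 2 shows that one cannot take $R=T$ in theorem 3 when $T$ is infinite. To obtain a true free product, we choose $T$ so that the whole decomposition groups tend to $1$.

**Definition 2.4** *We call $T$* **sparse** *if the following holds for every layer $K$ of $k(p)$.*

(S1) *Almost all primes of $T$ split completely in $K$.*

(S2) *Any local characters with values in $\mathbb Z/p$ at a finite set $\Sigma$ of primes of $K$ come from a character of $G(K)$ which is trivial at all primes of $T(K)\setminus\Sigma$.*

Finite sets are sparse by (1.1).

**Proposition 2.5** *A sparse set $T$ is strongly saturated, and $N$ is the free pro-$p$-product of the groups $\iota_{\mathfrak p,x}(G_\mathfrak p)$ in the sense of* [5], *chap. IV §3.*

**Proof:** For the first assertion we argue as in [9] (1.5). Suppose that the completion of $k^T$ at a prime above $\mathfrak p\notin T$ has a cyclic extension of degree $p$. This extension is defined by a character over $K_v$, for some layer $K$ of $k^T$. By (S2), that character is the $v$-component of a global character $\chi$ which is trivial at $T(K)$. By (1.2)(i), the field cut out by $\chi$ lies in $k^T$, a contradiction. So $T$ is strongly saturated, and in particular $(*)$ holds.

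By (S1), the groups $\iota_{\mathfrak p,x}(G_\mathfrak p)$, together with the trivial group at the point at infinity, form a continuous family. The morphisms from the associated compact bundle to a finite $p$-group $H$ are the local data $f$ for which $f_\mathfrak p$ is trivial for almost all $\mathfrak p$.

Given such an $f$, apply (2.3) with $U_\mathfrak p=G_\mathfrak p$ and with $R$ the set of those $\mathfrak p$ for which $f_\mathfrak p$ is non-trivial. Conditions (a) and (b) follow from (S1) and (S2). We obtain $g:N\to H$ with $g_\mathfrak p=f_\mathfrak p$ for all $\mathfrak p\in T$. It is unique, because the groups $\iota_{\mathfrak p,x}(G_\mathfrak p)$ generate $N$. This is the universal property of the free product. □

**Proof of theorem 4:** By (2.5), it suffices to construct an infinite sparse set. Such a set differs from $\mathcal P$ by (S1) and Čebotarev's theorem.

There are only countably many triples consisting of a layer $K$ of $k(p)$, a finite set $\Sigma$ of primes of $K$, and a family of local characters at $\Sigma$ with values in $\mathbb Z/p$. Enumerate them as $(K_n,\Sigma_n,\alpha_n)$, $n\ge1$.

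Suppose that $\mathfrak p_1,\dots,\mathfrak p_{n-1}$ have been chosen. By (1.1), there is a character $\chi_n$ of $G(K_n)$ with components $\alpha_n$ at $\Sigma_n$ which is trivial at the other primes above $\mathfrak p_1,\dots,\mathfrak p_{n-1}$. Let $M_n\supseteq K_n$ be the Galois closure over $k$ of the field cut out by $\chi_n$. Choose a new finite prime $\mathfrak p_n$ which splits completely in $M_1\cdots M_n$.

Put $T=\{\mathfrak p_1,\mathfrak p_2,\dots\}$. For $i\ge n$ the prime $\mathfrak p_i$ splits completely in $M_n$. This gives (S1). It also shows that $\chi_n$ is trivial at all primes of $T(K_n)\setminus\Sigma_n$, which gives (S2). □

Strongly saturated sets satisfy $(*)$, so theorems 2 and 4 together show that (W2) has counterexamples for every number field $k$ and every prime $p$.
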